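# Algebraic rates in the stochastic homogenization of hardening elastoplasticity and of the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an algebraic rate of convergence in the stochastic homogenization of quasistatic elastoplasticity with linear kinematic, isotropic or combined hardening. The medium is only measurable and has a finite range of dependence. The estimates cover the representative volume element, the displacement, the stress and the corrector. They are uniform in time and in the loading history, and fail with probability at most $C\exp(-\varepsilon^{-s})$ for any $s<d$. The same proof gives an algebraic rate for the random $p$-Laplace system for all $1<p<\infty$. The main tool is a bounded version of Stefanelli's null functional for elastoplasticity.

## 1. Introduction

### 1.1 Previous results

**Plasticity.** Periodic homogenization of hardening plasticity was established by Visintin [Vi], Mielke and Timofte [MT], Alber and Nesenenko [AN], and Schweizer and Veneroni [SV], among others. Random media were treated by Heida and Schweizer [HS], and random spring networks by Neukamm and Varga [NV]. These results are qualitative. Haberland, Jaap, Neukamm, Sander and Varga [H+] proved that the periodic representative volume element (RVE) converges for spring networks. They point out that a theory of rates exists only in the elastic regime, and they study the rate numerically. To my knowledge, no rate, not even a logarithmic one, was known for random elastoplastic media in dimension $d\ge2$.

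**Monotone elliptic equations.** For uniformly monotone Lipschitz operators, algebraic rates are due to Armstrong and Smart [AS] and Armstrong and Mourrat [AM], and optimal rates to Fischer and Neukamm [FN]. Clozeau and Gloria [CG] obtained optimal rates for the nondegenerate operator $A(x)(1+|\xi|^{p-2})\xi$, with smooth coefficients built from a Gaussian field. They require $p\ge2$, and $p<2(d-1)/(d-3)$ if $d\ge4$. They describe the degeneracy of the $p$-Laplacian as out of reach; see also [KS, Remark 1.4].

We prove algebraic rates for both random plasticity and the random $p$-Laplacian.

### 1.2 Materials and media

Fix $d\ge2$, $\Lambda\ge1$, and one of the following three classes $\mathcal A$ of materials.

**(K) Kinematic or combined hardening.** Let $\mathbb M$ be the symmetric $d\times d$ matrices, $m=d$, $D=\operatorname{sym}\nabla$ and $p=2$. A strain history $e:[0,1]\to\mathbb M$ with $e(0)=0$ determines an internal variable $\zeta(t)\in\mathbb R^n$ and a stress history $\sigma=\Sigma_ae$ through
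$$\sigma=\mathbb C(e-J\zeta),\qquad \chi:=J^T\sigma-\mathbb H\zeta\in\partial\psi(\dot\zeta),\qquad \zeta(0)=0.\tag{1}$$
The material is $a=(\mathbb C,\mathbb H,J,K)$. Here $\mathbb C,\mathbb H$ are symmetric with spectrum in $[\Lambda^{-1},\Lambda]$, $|J|\le\Lambda$, and $\psi$ is the support function of an arbitrary closed convex set $K\ni0$.

**(I) Purely isotropic von Mises hardening.** This is (1) with $\mathbb C$ as above, $\zeta=(\pi,\kappa)$, $\pi$ deviatoric, $\kappa\in\mathbb R$, and
$$J\zeta=\pi,\qquad \mathbb H\zeta=(0,h\kappa),\qquad K=\{(\chi_1,\chi_2):|\chi_1|+\chi_2\le\sigma_y\},\qquad h,\sigma_y\in[\Lambda^{-1},\Lambda].$$

**(P) Monotone maps with $p$-growth.** Let $\mathbb M=\mathbb R^{m\times d}$, $D=\nabla$ and $1<p<\infty$. Fix $0<\beta_1\le\min(1,p-1)$ and $\beta_2\ge\max(2,p)$. A material is a map $\Sigma_a:\mathbb M\to\mathbb M$ with $\Sigma_a0=0$ such that, with $S=1+|e|+|e'|$,
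$$|\Sigma_ae-\Sigma_ae'|\le\Lambda S^{p-1-\beta_1}|e-e'|^{\beta_1},\qquad (\Sigma_ae-\Sigma_ae')\cdot(e-e')\ge\Lambda^{-1}S^{p-\beta_2}|e-e'|^{\beta_2}.$$
This includes $\Sigma_ae=a|e|^{p-2}e$ with $a$ in a compact subset of $(0,\infty)$.

Each class is a compact metrizable space, with Kuratowski convergence for the sets $K$ and locally uniform convergence in (P). A *medium* is a measurable map $\mathbf a:\mathbb R^d\to\mathcal A$. Media carry the topology of local convergence in measure. We fix a Borel probability $\mathbb P$ on media such that:

* $\mathbb P$ is invariant under translations by $\mathbb Z^d$;
* the restrictions of $\mathbf a$ to any two Borel sets at distance at least $1$ are independent.

To treat the three classes together, we regard histories as values of a field. In (K) and (I) put
$$H=L^2(0,1),\qquad V=\{v\in H^1(0,1):v(0)=0\},$$
$$[v]=\|v\|_{L^2},\qquad \|v\|=\|\dot v\|_{L^2},\qquad |v|_\infty=\max_t|v(t)|.$$
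In (P) put $V=H=\mathbb R$, with all three norms equal to the absolute value. We use the same notation for vectors and matrices with entries in $V$. Let $X=V\otimes\mathbb M$. In every case a material is a map $\Sigma_a:X\to X$. We write $\langle Y\rangle_O$ for the average of $Y$ over $O$, and $p'=p/(p-1)$.

### 1.3 Results

For a cube $Q$ and $\xi\in X$, the *cell problem* is
$$e=\xi+D\phi,\qquad \phi\text{ is $Q$-periodic},\qquad \operatorname{div}\sigma=0\text{ on the torus }Q,\tag{2}$$
together with $\sigma(x)=\Sigma_{\mathbf a(x)}e(x)$. Let $W_{L,\xi}=(e_{L,\xi},\sigma_{L,\xi})$ be its solution on $Q_L=[0,L)^d$, $L\in\mathbb N$.

**Theorem A (RVE).** There is a deterministic map $\bar\Sigma:X\to X$ with the following property. For each $s\in(0,d)$ there are $\alpha,C>0$, depending only on $s$ and the class, such that for every $L$, with probability at least $1-C\exp(-L^s)$,
$$\sup_{\|\xi\|\le L^\alpha}\big|\langle\sigma_{L,\xi}\rangle_{Q_L}-\bar\Sigma\xi\big|_\infty\le L^{-\alpha}.$$

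Next fix a bounded Lipschitz domain $U$, $q>1$ and $R\ge1$. In case (P), *data* are pairs $(g,f)$ in $W^{1,pq}(U)\times L^{p'q}(U)$ of norm at most $R$. In plasticity, they are pairs in $H^1(0,1;W^{1,2q}(U)\times L^{2q}(U))$ of norm at most $R$ that vanish at $t=0$. Let $u_\varepsilon\in g+W_0^{1,p}(U;V^m)$ solve
$$-\operatorname{div}\sigma_\varepsilon=f,\qquad \sigma_\varepsilon(x)=\Sigma_{\mathbf a(x/\varepsilon)}Du_\varepsilon(x).\tag{3}$$

**Theorem B (boundary value problem).** For all data there is a unique $\bar u\in g+W^{1,p}_0(U;V^m)$ such that $\bar\sigma=\bar\Sigma D\bar u$ satisfies $-\operatorname{div}\bar\sigma=f$.

Let $s\in(0,d)$ and $\theta\in(s/d,1)$. Let $\mathcal Q_\varepsilon$ be the set of cubes of the grid $\varepsilon\lceil\varepsilon^{-\theta}\rceil\mathbb Z^d$ contained in $U$. For $Q\in\mathcal Q_\varepsilon$, let $W_Q=(e_Q,\sigma_Q)$ solve the cell problem on $Q$ for the medium $\mathbf a(\cdot/\varepsilon)$ and the mean strain $\xi_Q=\langle D\bar u\rangle_Q$.

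There are $\alpha,C>0$, depending only on the class and on $U,q,R,s,\theta$, such that the following holds for each $\varepsilon\in(0,1]$. With probability at least $1-C\exp(-\varepsilon^{-s})$, simultaneously for all data,
$$\int_U|u_\varepsilon-\bar u|_\infty^p+\sup_{|\eta|,|\nabla\eta|\le1}\Big|\int_U\eta\,(\sigma_\varepsilon-\bar\sigma)\Big|_\infty\le C\varepsilon^\alpha,$$
$$\sum_{Q\in\mathcal Q_\varepsilon}\int_Q\Big(|Du_\varepsilon-e_Q|_\infty^p+|\sigma_\varepsilon-\sigma_Q|_\infty^{p'}\Big)\le C\varepsilon^\alpha.$$

We assume no smallness of the contrast and no regularity of the medium, the yield sets in (K), or $\bar u$. Taking affine data shows that $\bar\Sigma$ is the effective law of the qualitative theory wherever that theory applies.

In general $s>d$ is impossible, because a random checkerboard has a single phase in $U$ with probability at least $\exp(-C\varepsilon^{-d})$. The exponent $\alpha$ is small and is not claimed to be optimal. Under their stronger hypotheses, [FN] and [CG] give better exponents. Perfect plasticity is not covered.

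### 1.4 The idea

Following Brezis and Ekeland [BE], Stefanelli [S] characterized elastoplastic evolutions as the zeros of a nonnegative functional on trajectories. He showed that its value at any trial trajectory controls the distance to the solution. His Lagrangian can be written as the largest violation of monotonicity, in the manner of Fitzpatrick [Fi]:
$$\psi(v)+\psi^*(\chi)-\chi\cdot v=\sup_{\chi'\in\partial\psi(v')}-(\chi-\chi')\cdot(v-v').\tag{4}$$

We apply the right side of (4) to entire stress–strain histories and normalize it to be bounded. The resulting functional $F_{\mathbf a}$ still vanishes at the solution and controls the distance to it. It is also Lipschitz in the medium for the Hamming distance.

A linear observable $\lambda$ of the solution is therefore close to $\inf(\lambda+TF_{\mathbf a})$ for large $T$. This infimum is Lipschitz in the medium, so it concentrates. We need neither a linearized equation nor a contraction across scales, both of which are obstructed by hysteresis and by degeneracy.

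Fitzpatrick functions were used in homogenization in [AM] and, qualitatively, in [HN]. We also use the Murat–Tartar div–curl argument and cubewise correctors as in [DD]. The bibliography of [GQ] lists a work entitled *Quantified H-convergence and concentration of measure in stochastic homogenization*. I have not seen it, and its use of concentration may be related to ours.

## 2. Structure of the three classes

Constants $c,C>0$ may change from line to line. They depend only on the class and, where (3) is involved, on $U,q,R,s,\theta$.

Define $b(v,w)=\int_0^1(1-t)\,v\cdot\dot w\,dt$ in plasticity, and $b(v,w)=v\cdot w$ in (P). Integration by parts and the Cauchy–Schwarz inequality give
$$|b(v,w)|\le2\min\big([v]\,\|w\|,\ \|v\|\,[w]\big),\qquad [v]\le\|v\|,\qquad |v|_\infty^2\le2[v]\,\|v\|.\tag{5}$$
There are orthogonal projections $\Pi_j$ of $H$, of rank at most $j$, with
$$[v-\Pi_jv]\le\|v\|/j.\tag{6}$$
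In plasticity, project onto the functions $\sin((i-\frac12)\pi t)$, $1\le i\le j$.

For $z=(e,\sigma)\in X^2$ put
$$B(z)=b(\sigma,e),\qquad N(z)=2+\|e\|^p+\|\sigma\|^{p'}.$$
Then $\|z\|\le N(z)$ and $|B(z-z')|\le C(N(z)+N(z'))$. Write $z_a(\xi)=(\xi,\Sigma_a\xi)$, and let $\Gamma_a=z_a(X)$ be the graph of the material. For $\nu\ge0$ put $\|\nu\|_{\gamma,O}=\langle\nu^{1+\gamma}\rangle_O^{1/(1+\gamma)}$.

**Proposition 1.** The maps $\Sigma_a$ are well defined, and $a\mapsto\Sigma_a\xi$ is continuous for $[\cdot]$. There are $c_0,\gamma>0$ and $k\ge1$ such that the following hold.

**(A1)** $N(z_a(\xi))\le C(1+\|\xi\|^p)$.

**(A2)** For $z,z'\in\Gamma_a$,
$$B(z-z')\ge\rho(z,z'):=c_0\left(\frac{\min(1,[z-z'])}{1+\|e\|+\|e'\|}\right)^k.$$

**(A3)** For every medium, cube $Q$ and $\xi\in X$, the cell problem has a unique solution $W$, and $\|N(W)\|_{\gamma,Q}\le C(1+\|\xi\|^p)$.

**(A4)** For every medium and all data, (3) has a unique solution. The field $Z_\varepsilon=(Du_\varepsilon,\sigma_\varepsilon)$ satisfies $\big\|N(Z_\varepsilon)+\|f\|^{p'}\big\|_{\gamma,U}\le C$.

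The proof uses three standard results.

**(E)** Let $Y$ be a Hilbert space and $A:Y\to Y^*$ bounded, symmetric and coercive. Let $\Psi$ be the support function of a closed convex set containing $0$, and let $l\in H^1(0,1;Y^*)$ with $l(0)=0$. Then $\partial\Psi(\dot y)+Ay\ni l$, $y(0)=0$, has a unique solution in $H^1(0,1;Y)$. This is [Br, Theorem 3.6] applied to $A^{-1}l-y$.

**(M1)** Let $\mathbb A(x)$ be a measurable symmetric elasticity tensor with $c\le\mathbb A\le C$. For small $\gamma>0$, solutions of $-\operatorname{div}\mathbb ADv=f$ in $U$, $v=g$ on $\partial U$, satisfy
$$\|\nabla v\|_{L^{2+2\gamma}}\le C(\|g\|_{W^{1,2+2\gamma}}+\|f\|_{L^{2+2\gamma}}).$$
The corresponding scale-invariant interior estimate also holds [SW, HMW]. Applied to periodic solutions of $\operatorname{div}\mathbb A(\xi+D\phi)=0$, it bounds the averaged $L^{2+2\gamma}$ norm of $\xi+D\phi$ by $C|\xi|$.

**(M2)** Consider systems whose flux satisfies $|\sigma|\le C(1+|e|)^{p-1}$ and $\sigma\cdot e\ge c|e|^p-C$. For small $\gamma>0$, solutions with $f=0$ satisfy $\||\nabla v|^p\|_{\gamma,Q}\le C\langle1+|\nabla v|^p\rangle_{2Q}$. Solutions of the Dirichlet problem with our data are bounded in $W^{1,p(1+\gamma)}(U)$. See [ME] and [Gi, Chapter 6].

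*Proof of Proposition 1.* Uniqueness in (A3) and (A4) follows from (A2), since $\int B(Z-Z')=0$ for two solutions.

*Class (P).* Existence follows from the Browder–Minty theorem. The bounds follow from the energy estimate and (M2). For (A2), note that $[z-z']\le CS^p|e-e'|^{\beta_1}$ and $B(z-z')\ge cS^{-\beta_2}|e-e'|^{\beta_2}$.

*Plasticity: a rate inequality.* For an $H^1$ solution of (1), $\chi(t)\in K$ for all $t$, and $\dot\zeta$ is normal to $K$ at $\chi$. Hence $\dot\chi\cdot\dot\zeta=0$ almost everywhere, and
$$\dot\sigma\cdot\dot e=\dot\sigma\cdot\mathbb C^{-1}\dot\sigma+\dot\zeta\cdot\mathbb H\dot\zeta\ge c\big(|\dot\sigma|^2+|\dot\zeta|^2+|\dot e|^2\big).\tag{7}$$
In case (I) we used that normal vectors to $K$ satisfy $|\dot\pi|\le\dot\kappa$. Thus $|\dot\sigma|+|\dot\zeta|\le C|\dot e|$, which gives (A1).

*Existence.* In case (K), apply (E). Take $y=\zeta$ for (1), $y=(\phi,\zeta)$ with $\langle\phi\rangle_Q=0$ for the cell problem, and $y=(u-g,\zeta)$ for (3). Coercivity follows from Korn's inequality.

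In case (I), replace $\mathbb H$ by $\mathbb H+j^{-1}I$. Inequality (7) is uniform in $j$. Testing the time derivative of the equilibrium equation with $\dot\phi$ or $\dot u-\dot g$ therefore bounds the solutions $y_j$ in $H^1(0,1;Y)$. Stefanelli's functional
$$\int_0^1\big(\Psi(\dot y)+\Psi^*(l-A_jy)-\langle l,\dot y\rangle\big)\,dt+\tfrac12\langle A_jy(1),y(1)\rangle$$
vanishes at $y_j$, and $A_j\to A\ge0$ in norm. By lower semicontinuity, the functional with $A$ vanishes at a weak limit. That limit is a solution, by the equality case of Fenchel's inequality.

*Monotonicity.* Let $\Delta$ denote the difference of two solutions of (1). Put
$$E=\tfrac12\Delta\sigma\cdot\mathbb C^{-1}\Delta\sigma+\tfrac12\Delta\zeta\cdot\mathbb H\Delta\zeta.$$
Then $\Delta\sigma\cdot\Delta\dot e=\dot E+\Delta\chi\cdot\Delta\dot\zeta\ge\dot E$, so $B(\Delta z)\ge\int_0^1E\,dt$. In case (K) this is at least $c[\Delta z]^2$.

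In case (I) it is at least $c([\Delta\sigma]^2+[\Delta\kappa]^2)$, and we must still control $\Delta\pi$. Since $\kappa\ge0$, the flow rule gives $\dot\pi=\dot\kappa\,\mathbf n$ with $\mathbf n=\sigma_{\rm dev}/(\sigma_y+h\kappa)$. We have
$$|\mathbf n|\le1,\qquad|\dot{\mathbf n}|\le C|\dot e|,\qquad|\Delta\mathbf n|\le C(|\Delta\sigma|+|\Delta\kappa|).$$
With a prime marking the second solution,
$$\Delta\pi(t)=\Delta\kappa(t)\,\mathbf n(t)-\int_0^t\Delta\kappa\,\dot{\mathbf n}+\int_0^t\dot\kappa'\,\Delta\mathbf n.$$
Hence $[\Delta\pi]\le C(1+\|e\|+\|e'\|)([\Delta\sigma]+[\Delta\kappa])$. This proves (A2) with $k=2$, and also uniqueness for (1).

*Continuity in $a$.* Let $a_j\to a$ with $e$ fixed. By (7), a subsequence of $\zeta_j$ converges weakly in $H^1$ and uniformly. The limiting $\chi$ takes values in $K$. For $K_j\ni w_j\to w\in K$ and any interval $I$, the inequality $\int_I(\chi_j-w_j)\cdot\dot\zeta_j\ge0$ passes to the limit. So the limit is the solution for $a$.

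*Higher integrability.* Where $\dot e\ne0$, set
$$\mathbb A=I-\frac{\dot e\otimes\dot e}{|\dot e|^2}+\frac{\dot\sigma\otimes\dot\sigma}{\dot\sigma\cdot\dot e},$$
and set $\mathbb A=I$ elsewhere. Then $\mathbb A\dot e=\dot\sigma$. By (7), $0\le\mathbb A\le C$, and $\det\mathbb A=\dot\sigma\cdot\dot e/|\dot e|^2\ge c$ where $\dot e\neq0$. Thus, for almost every $t$, the velocity solves a uniformly elliptic linear system. By (M1), $\dot e$ and $\dot\sigma$ are bounded in $L^2_tL_x^{2+2\gamma}$. Minkowski's inequality gives the same bounds in $L_x^{2+2\gamma}L^2_t$, and applies to $\dot f$ as well. This proves (A3) and (A4). ∎

From now on we use only (5), (6) and Proposition 1. Korn's inequality is needed only when $p=2$. In that case it extends to Hilbert-valued maps by expansion in an orthonormal basis.

## 3. The null functional

For $M\ge1$ and $\delta\ge0$, we write
$$\omega_M(\delta)=CM^C\min(1,\delta)^c,\qquad \omega=\omega_1,$$
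where $C$ and $c\in(0,1]$ may change between occurrences. With this convention $\omega_M(\omega_M(\delta))\le\omega_M(\delta)$, and replacing $M$ by $CM^p$ changes nothing.

**Lemma 2 (truncation).** Let $\nu\ge1$ satisfy $\|\nu\|_{\gamma,O}\le M$. Suppose that $|Y|\le C\nu$ and $|Y|\le C\nu^Ct^c$ for a function $t\ge0$, with $c\le1$. Then $\langle|Y|\rangle_O\le\omega_M(\langle t\rangle_O)$.

*Proof.* Splitting $O$ into $\{\nu\le T\}$ and $\{\nu>T\}$ gives
$$\langle|Y|\rangle_O\le CT^C\langle t\rangle_O^c+CM^{1+\gamma}T^{-\gamma}.$$
If $\langle t\rangle_O\le1$, let $T$ be a small negative power of $\langle t\rangle_O$. Otherwise use $\langle|Y|\rangle_O\le CM$. ∎

Our version of (4) is
$$G_a(z)=\sup_{\xi\in X}\frac{\big(\rho(z,z_a(\xi))-B(z-z_a(\xi))\big)_+}{N(z)+\|\xi\|^p},\qquad F_{\mathbf a}(Z)=\big\langle G_{\mathbf a(\cdot)}(Z(\cdot))\big\rangle_O.$$
By (A2), $G_a=0$ on $\Gamma_a$. By (A1), $0\le G_a\le C_0$ for a constant $C_0\ge1$, and $G_a$ is locally Lipschitz on $X^2$, uniformly in $a$.

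By (A1) and (A2), $\Sigma_a$ is continuous from $\|\cdot\|$ to $[\cdot]$. The quotient above is therefore continuous in $\xi$, and the supremum can be taken over a countable set. So $G$ is jointly Borel. For fixed $Z$, the map $\mathbf a\mapsto F_{\mathbf a}(Z)$ is Borel by the monotone class theorem.

Boundedness of $G$ gives, for every field $Z$,
$$|F_{\mathbf a}(Z)-F_{\mathbf a'}(Z)|\le C_0\,\frac{|O\cap\{\mathbf a\ne\mathbf a'\}|}{|O|}.\tag{8}$$

**Lemma 3 (the functional controls the distance).** Suppose that $\|N(Z)\|_{\gamma,O}\le M$, $\|N(Z')\|_{\gamma,O}\le M$, and $Z'(x)\in\Gamma_{\mathbf a(x)}$ almost everywhere. Then
$$\langle[Z-Z']\rangle_O\le\omega_M\big(F_{\mathbf a}(Z)+|\langle B(Z-Z')\rangle_O|\big).$$

*Proof.* Put $\nu=N(Z)+N(Z')$. By the definition of $G$,
$$\rho(Z,Z')\le B(Z-Z')+\nu\,G_{\mathbf a}(Z).$$
Lemma 2 bounds the average of the last term by $\omega_M(F_{\mathbf a}(Z))$. Moreover $[Z-Z']\le\nu$ and $[Z-Z']\le C\nu^2\rho(Z,Z')^{1/k}$. Apply Lemma 2 again. ∎

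We also need a quantitative div–curl lemma. For a cube $Q$ of side $\ell$, let $\mathcal T(Q)$ be the set of real functions $\eta$ on $Q$ with $|\eta|\le1$ and $\operatorname{Lip}\eta\le1/\ell$. Put
$$w_Q(Y)=\sup\big\{[\langle\eta Y\rangle_Q]:\eta\in\mathcal T(Q),\ \eta=0\text{ on }\partial Q\big\}.$$
Then $w_Q(Y)\le\langle[Y]\rangle_Q$. For a constant $z$ we have $w_Q(z)=c_d[z]$ with $c_d>0$.

Call a field $Z=(Dv,\sigma)$ *$M$-bounded on $Q$* if
$$\big\|N(Z)+\ell^{p'}\|\operatorname{div}\sigma\|^{p'}\big\|_{\gamma,Q}\le M.$$
Constant fields have this form, with $v$ linear. Differences of $M$-bounded fields are $CM$-bounded.

**Lemma 4.** If $Z,Z'$ are $M$-bounded on $Q$, then
$$|\langle B(Z)-B(Z')\rangle_Q|\le\omega_M(w_Q(Z-Z')).$$

*Proof.* Rescale to $\ell=1$. We have $B(Z)-B(Z')=b(\sigma-\sigma',e)+b(\sigma',e-e')$. So it suffices to prove, for a $CM$-bounded pair $(e,\sigma)$ with $e=Dv$, that
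$$\Big|\int_Qb(\sigma,e)\Big|\le\omega_M(\delta),\qquad\delta=\min(w_Q(e),w_Q(\sigma)).$$
After subtracting a rigid motion if necessary, $\|\nabla v\|_{L^p}\le CM^{1/p}$.

Let $0<r<1/4$. Take a cutoff $\varphi$ that vanishes within distance $r$ of $\partial Q$, equals $1$ beyond distance $2r$, and satisfies $|\nabla\varphi|\le C/r$. Let $j$ be an even mollifier at scale $r^2$. Then
$$\int b(\sigma,e)=\int(1-\varphi)\,b(\sigma,e)-\int b\big(\operatorname{div}(\varphi\sigma),v-j*v\big)+\int b(\varphi\sigma,j*e).$$
By Hölder's inequality, the first term has absolute value at most $CMr^{\gamma/(1+\gamma)}$. The second has absolute value at most $CMr^{-1}r^2$.

The third term also equals $\int b(j*(\varphi\sigma),e)$. By the definition of $w_Q$,
$$[j*e]\le Cr^{-2d-2}w_Q(e)\ \text{ on }\operatorname{supp}\varphi,\qquad [j*(\varphi\sigma)]\le Cr^{-2d-2}w_Q(\sigma).$$
By (5), its absolute value is at most $CMr^{-2d-2}\delta$. For small $\delta$, choose $r=\delta^{1/(2d+3)}$. Otherwise use the trivial bound $CM$. ∎

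## 4. The cell problem

For $y\in\mathbb Z^d$, let $\tau_y\mathbf a(x)=\mathbf a(x+y\bmod L)$ be the cyclic shift on $Q_L$. We use the same notation for fields.

**Lemma 5.** Let $\Phi$ be a Borel function of the medium such that
$$|\Phi(\mathbf a)-\Phi(\mathbf a')|\le L^{-d}|Q_L\cap\{\mathbf a\ne\mathbf a'\}|.$$
Then, for $t\in(0,1]$ and $y\in\mathbb Z^d$,
$$\mathbb P(|\Phi-\mathbb E\Phi|>t)\le2\exp(-ct^{d+2}L^d),\qquad|\mathbb E\Phi(\tau_y\mathbf a)-\mathbb E\Phi(\mathbf a)|\le C/L.$$

*Proof.* Let $j=\lceil4d/t\rceil$. Replace the medium by a fixed material wherever some coordinate lies in $[j-1,j)$ modulo $j$. This changes $\Phi$ by at most $t/4$. The remaining blocks are at mutual distance at least $1$, so their media are independent. Their volume fractions $c_i$ satisfy $\sum c_i^2\le(j/L)^d$.

McDiarmid's inequality [Mc] states that a function of independent variables, with oscillation at most $c_i$ in the $i$-th variable, deviates from its mean by more than $u$ with probability at most $2\exp(-2u^2/\sum c_i^2)$. Taking $u=t/2$ proves the first claim.

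For the second claim, take $y\in[0,L)^d$. The hyperplanes $x_i=L-y_i$ cut $Q_L$ into at most $2^d$ boxes. The cyclic shift moves each box by an integer translation, and the images are disjoint. Shrink each box by $1$ on every side. By independence and stationarity, $\mathbf a$ and $\tau_y\mathbf a$ have the same law on the union of the shrunken boxes. Replacing both by a fixed material on the complement changes $\Phi$ by at most $4d/L$. ∎

**Proposition 6.** There is a map $\bar\Sigma:X\to X$ satisfying (A1) and (A2), possibly with other constants, for which the following holds. Put $\bar z(\xi)=(\xi,\bar\Sigma\xi)$. Let $M\ge1$, $\delta\in(0,1]$ and $L\ge(CM/\delta)^C$. Outside an event of probability at most $\exp(-(\delta/CM)^CL^d)$,
$$\big[\langle\eta\,(W_{L,\xi}-\bar z(\xi))\rangle_{Q_L}\big]\le\delta\qquad\text{for all }\|\xi\|\le M,\ \eta\in\mathcal T(Q_L).\tag{9}$$

*Proof.* Averages are over $Q_L$.

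*Step 1: tilting the null functional.* Fix $\|\xi\|\le M$, $\eta\in\mathcal T(Q_L)$, and a unit vector $\mathbf h$ of the Hilbert space $(H\otimes\mathbb M)^2$. Put $\lambda(Z)=(\mathbf h,\langle\eta Z\rangle)$. Write $W^{\mathbf a}=W_{L,\xi}$.

Let $\mathcal K$ be the set of fields satisfying (2) and the bound in (A3), with no constitutive law imposed. This set does not depend on the medium, and it contains every $W^{\mathbf a}$. For $Z\in\mathcal K$, integration by parts gives $\langle B(Z-W^{\mathbf a})\rangle=0$. By Lemma 3,
$$|\lambda(Z)-\lambda(W^{\mathbf a})|\le\omega_M(F_{\mathbf a}(Z))\le\delta+TF_{\mathbf a}(Z),\qquad T:=(CM/\delta)^C.$$
Define
$$\mathfrak m(\mathbf a)=\inf_{Z\in\mathcal K}\big(\lambda(Z)+TF_{\mathbf a}(Z)\big).$$
Since $F_{\mathbf a}(W^{\mathbf a})=0$, we obtain
$$\lambda(W^{\mathbf a})-\delta\le\mathfrak m(\mathbf a)\le\lambda(W^{\mathbf a}).\tag{10}$$

Both $\lambda$ and $F_{\mathbf a}$ are continuous on the separable space $L^1(Q_L;X^2)$. So the infimum can be taken over a fixed countable set, and $\mathfrak m$ is Borel. Letting $\delta\to0$ in (10) shows that $\lambda(W^{\mathbf a})$ is Borel too. By (8), Lemma 5 applies to $\mathfrak m/(C_0T)$.

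*Step 2: concentration and the mean.* By Lemma 5 and (10),
$$|\lambda(W^{\mathbf a})-\mathbb E\lambda(W^{\mathbf a})|\le2\delta$$
outside an event of probability at most $2\exp(-(\delta/CM)^CL^d)$. Uniqueness gives $W^{\tau_y\mathbf a}=\tau_yW^{\mathbf a}$. So Lemma 5 and (10) also give
$$|\mathbb E\lambda(\tau_yW^{\mathbf a})-\mathbb E\lambda(W^{\mathbf a})|\le\delta+CT/L\le2\delta.$$

Average this over $y\in\{0,\dots,L-1\}^d$. At each point, the average of $\tau_{-y}\eta$ is a Riemann sum for $\langle\eta\rangle$, with error at most $\sqrt d/L$. Its contribution is at most $CM^p/L\le\delta$. Set
$$z_L(\xi)=\mathbb E\langle W_{L,\xi}\rangle,$$
whose strain component is $\xi$. Outside the same event we obtain
$$\big|\big(\mathbf h,\langle\eta\,(W_{L,\xi}-z_L(\xi))\rangle\big)\big|\le5\delta.\tag{11}$$

*Step 3: uniformity.* For $\|\xi\|,\|\xi'\|\le M$, integration by parts and (A2) give
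$$0\le\langle B(W_{L,\xi}-W_{L,\xi'})\rangle=B(\langle W_{L,\xi}-W_{L,\xi'}\rangle)\le CM^p[\xi-\xi'].\tag{12}$$
By Lemma 3, the left side of (11) therefore has modulus of continuity $\omega_M$ for the distance $[\xi-\xi']+\sup|\eta-\eta'|+[\mathbf h-\mathbf h']$. This holds for every medium.

The vector tested in (11) has $\|\cdot\|$-norm at most $CM^p$. By (6), to bound its $[\cdot]$-norm up to an error $\delta$, we need only take $\mathbf h$ in a fixed subspace of dimension at most $CM^p/\delta$.

Consider the unit sphere of this subspace, the ball $\{\|\xi\|\le M\}$, and $\mathcal T(Q_L)$. Each has a net of mesh $(\delta/CM)^C$ with at most $\exp((CM/\delta)^C)$ elements. For the ball this follows from (6). For $\mathcal T(Q_L)$, rescale to the unit cube and discretize the values on a grid. The bounds do not depend on $L$.

Take a union bound over these nets. Its cost is absorbed when $L\ge(CM/\delta)^C$ with $C$ large. After dividing $\delta$ by a constant, this proves (9) with $z_L$ in place of $\bar z$. By enlarging the lower bound on $L$, we may also assume that the exceptional probability is below $1/2$.

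*Step 4: comparison of scales.* Let $L\le L'\le2L$. Choose a medium for which Step 3 holds at both scales. On $Q_L$, consider
$$Y=W_{L,\xi}-W_{L',\xi},\qquad y=z_L(\xi)-z_{L'}(\xi).$$
Both fields are $CM^p$-bounded. Extending test functions by zero to $Q_{L'}$ shows that $w_{Q_L}(Y-y)\le C\delta$.

The strain component of $y$ vanishes, so $B(y)=0$. Lemma 4 gives $|\langle B(Y)\rangle|\le\omega_M(\delta)$. Both cell solutions obey the same constitutive law on $Q_L$, so Lemma 3 gives $\langle[Y]\rangle\le\omega_M(\delta)$. Hence
$$c_d[y]=w_{Q_L}(y)\le\omega_M(\delta).$$

Take $\delta=CML^{-1/C}$, or use the trivial bound if this exceeds $1$. We get $[z_L(\xi)-z_{L'}(\xi)]\le\omega_M(1/L)$. Summing over dyadic scales shows that $z_L(\xi)$ converges for $[\cdot]$ to a limit $\bar z(\xi)=(\xi,\bar\Sigma\xi)$, with
$$[z_L(\xi)-\bar z(\xi)]\le\omega_M(1/L).$$
This proves (9). By (A3), Jensen's inequality and weak lower semicontinuity, $\bar\Sigma\xi$ belongs to $X$ and satisfies (A1).

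*Step 5: monotonicity of $\bar\Sigma$.* Let $M=1+\|\xi\|+\|\xi'\|$ and $y_L=\langle W_{L,\xi}-W_{L,\xi'}\rangle$. By (12) and Lemma 3,
$$B(y_L)\ge0,\qquad[y_L]\le\omega_M(B(y_L)).$$
Choose media satisfying (9) with $L\to\infty$ and $\delta\to0$. Then $y_L\to y:=\bar z(\xi)-\bar z(\xi')$ for $[\cdot]$, and $B(y_L)\to B(y)$ by (5). Hence $B(y)\ge([y]/CM^C)^{1/c}$. This implies (A2) for a large enough $k$. ∎

In particular, Lemma 3 also holds for the homogeneous material $\bar\Sigma$.

*Proof of Theorem A.* In Proposition 6 take $\eta=1$, $M=L^\alpha$ and $\delta=L^{-4\alpha}$. For small $\alpha$ and large $L$, the exceptional probability is at most $\exp(-L^s)$. Case (P) is then immediate. In plasticity, (5) bounds the error in $|\cdot|_\infty$ by $C(M\delta)^{1/2}\le L^{-\alpha}$ for large $L$. Bounded values of $L$ are covered by enlarging the constant in the probability bound. ∎

## 5. Proof of Theorem B

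### Step 1: the homogenized solution

Uniqueness follows from (A2) for $\bar\Sigma$. For existence, let $\varepsilon=2^{-j}$ and write $Z_j=Z_\varepsilon$. For a closed dyadic cube $Q\subset U$, let $W^j_{Q,\xi}$ be the cell solution on $Q$ in the medium $\mathbf a(2^j\cdot)$.

By Proposition 6, stationarity and the Borel–Cantelli lemma, there is a medium such that
$$w_Q(W^j_{Q,\xi}-\bar z(\xi))\to0\qquad\text{for all such }Q\text{ and all }\xi\in X.$$
Fix this medium. By (A4), along a subsequence, $u_\varepsilon\rightharpoonup\bar u$ in $W^{1,p}(U;V^m)$ and $Z_j\rightharpoonup\bar Z=(D\bar u,\bar\sigma)$ in $L^p\times L^{p'}$. We may also assume that $(N(Z_j)+\|f\|^{p'})^{1+\gamma}dx$ converges weakly-$*$ to a finite measure $\mu$ on $\bar U$.

The limit has boundary value $g$, satisfies $-\operatorname{div}\bar\sigma=f$, and inherits the bound in (A4). Since $V\subset H$ is compact and $\mathcal T(Q)$ is compact in the uniform norm, $w_Q(Z_j-\bar Z)\to0$.

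Let $x$ be an $L^p\times L^{p'}$ Lebesgue point of $\bar Z$ at which $\mu$ has finite upper density. Almost every point is of this kind. Put $\xi=D\bar u(x)$. There is $M$ such that, on each small dyadic cube $Q\ni x$, the fields $Z_j$, $\bar Z$, $W^j_{Q,\xi}$ and $\bar z(\xi)$ are $M$-bounded for all large $j$. Lemma 4 gives
$$\langle B(Z_j-W^j_{Q,\xi})\rangle_Q\to\langle B(\bar Z-\bar z(\xi))\rangle_Q.$$
By Lemma 3,
$$w_Q(\bar Z-\bar z(\xi))\le\limsup_j\langle[Z_j-W^j_{Q,\xi}]\rangle_Q\le\omega_M\big(|\langle B(\bar Z-\bar z(\xi))\rangle_Q|\big).$$

Shrink $Q$ to $x$. The right side tends to $0$, because $\bar Z(x)-\bar z(\xi)$ has zero strain component. The left side tends to $c_d[\bar\sigma(x)-\bar\Sigma\xi]$. Thus $\bar\sigma=\bar\Sigma D\bar u$ almost everywhere.

### Step 2: oscillation of the homogenized strain

We may assume that $\varepsilon$ is small. Put
$$L=\lceil\varepsilon^{-\theta}\rceil,\qquad\ell=\varepsilon L\le2\varepsilon^{1-\theta},\qquad U'=\{x\in U:\operatorname{dist}(x,\partial U)>2\sqrt\ell\}.$$
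Take a cutoff $\varphi\ge0$ that equals $1$ on $U'$, vanishes within distance $\sqrt\ell$ of $\partial U$, and satisfies $|\nabla\varphi|\le C/\sqrt\ell$. For $|y|\le\sqrt d\,\ell$, write $\Delta_yv=v(\cdot+y)-v$. Then
$$\int\varphi\,B(\Delta_y\bar Z)=-\int b\big(\operatorname{div}(\varphi\Delta_y\bar\sigma),\Delta_y\bar u\big)\le C\ell^{-1/2}\ell.$$
The integrand on the left is nonnegative by (A2). Lemma 3 for $\bar\Sigma$ gives $\int_{U'}[\Delta_y\bar Z]\le\omega(\ell)$. Integrating in $y$, we obtain
$$\sum_{Q\in\mathcal Q_\varepsilon,\ Q\subset U'}|Q|\,o_Q\le\omega(\ell),\qquad o_Q:=\langle[D\bar u-\xi_Q]\rangle_Q.\tag{13}$$

### Step 3: the good event

Let $\delta=\varepsilon^{\alpha_1}$. Apply Proposition 6, with $1/\delta$ in place of $M$, to each cube $Q/\varepsilon$ with $Q\in\mathcal Q_\varepsilon$. There are at most $C\varepsilon^{-d}$ such cubes, and $\theta d>s$. So for small $\alpha_1>0$, estimate (9) holds on all of them with probability at least $1-C\exp(-\varepsilon^{-s})$.

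This event does not depend on the data. The rest of the proof is deterministic on this event.

### Step 4: the corrector estimate

Let $M=\varepsilon^{-\alpha_2}$, with $\alpha_2\in(0,\alpha_1]$ to be chosen. Put $\nu=N(Z_\varepsilon)+N(\bar Z)+\|f\|^{p'}$. Call $Q\in\mathcal Q_\varepsilon$ *good* if $Q\subset U'$ and $\|\nu\|_{\gamma,Q}\le M$. Let $O$ be the union of the good cubes. By (A4) and the inequalities of Chebyshev and Hölder,
$$|U\setminus O|\le C(\sqrt\ell+M^{-1}),\qquad\int_{U\setminus O}\nu\le\omega(\ell+M^{-1}).\tag{14}$$

On a good cube $\|\xi_Q\|\le M$. Put $z_Q=\bar z(\xi_Q)$ and $\nu_Q=\nu+N(z_Q)$. We have
$$|B(\bar Z-z_Q)|\le C\nu_Q\min(1,[D\bar u-\xi_Q]).$$
Lemma 2, followed by Lemma 3 for $\bar\Sigma$, gives
$$\langle[\bar Z-z_Q]\rangle_Q\le\omega_M(o_Q).\tag{15}$$
By (9) and Lemma 4,
$$\big|\langle B(Z_\varepsilon-W_Q)-B(Z_\varepsilon-z_Q)\rangle_Q\big|\le\omega_M(\delta).\tag{16}$$
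By (5), $|B(Z_\varepsilon-z_Q)-B(Z_\varepsilon-\bar Z)|\le C\nu_Q\min(1,[\bar Z-z_Q])$. So Lemma 2 and (15) give
$$\big|\langle B(Z_\varepsilon-z_Q)-B(Z_\varepsilon-\bar Z)\rangle_Q\big|\le\omega_M(o_Q).\tag{17}$$

The fields $Z_\varepsilon$ and $\bar Z$ have the same boundary data and force, so $\int_UB(Z_\varepsilon-\bar Z)=0$. Let $W=W_Q$ on each $Q\in\mathcal Q_\varepsilon$. Sum (15)–(17) over the good cubes, and use (13), (14) and Jensen's inequality. This gives
$$\Big|\int_OB(Z_\varepsilon-W)\Big|+\sum_{Q\text{ good}}\int_Q[\bar Z-z_Q]\le\omega_M(\delta+\ell)+\omega(\ell+M^{-1}).\tag{18}$$
Fix $\alpha_2$ so small that the right side is at most $C\varepsilon^c$.

By (A3) and Jensen's inequality,
$$\sum_{Q\in\mathcal Q_\varepsilon}\int_QN(W_Q)^{1+\gamma}\le C\int_UN(\bar Z)^{1+\gamma}\le C.$$
This bound does not involve $M$. For small $\varepsilon$ we have $|O|\ge|U|/2$. So Lemma 3 applies on $O$ with a bound independent of $\varepsilon$, and with $F_{\mathbf a(\cdot/\varepsilon)}(Z_\varepsilon)=0$. It gives $\int_O[Z_\varepsilon-W]\le C\varepsilon^c$. Hölder's inequality and (14) handle the remaining cubes. Hence
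$$\sum_{Q\in\mathcal Q_\varepsilon}\int_Q[Z_\varepsilon-W_Q]\le C\varepsilon^c.\tag{19}$$

Put $\nu'=N(Z_\varepsilon)+N(W)$. By (5), the integrand in the second estimate of Theorem B is at most $C\nu'$, and also at most $C(\nu')^C[Z_\varepsilon-W]^{1/2}$. That estimate now follows from (19) and Lemma 2.

### Step 5: stress and displacement

Suppose $|\eta|,|\nabla\eta|\le1$. Since $\ell\le1$, the restriction of $\eta$ to each $Q\in\mathcal Q_\varepsilon$ belongs to $\mathcal T(Q)$. On good cubes write
$$Z_\varepsilon-\bar Z=(Z_\varepsilon-W_Q)+(W_Q-z_Q)+(z_Q-\bar Z).$$
Use (19), (9) and (18) for these three terms, and (14) outside $O$. We obtain
$$\Big[\int_U\eta\,(Z_\varepsilon-\bar Z)\Big]\le C\varepsilon^c.\tag{20}$$
With (5) and (A4), this gives the stress estimate.

Finally, extend $v=u_\varepsilon-\bar u$ by zero. It is bounded in $W^{1,p}(\mathbb R^d;V^m)$. Let $j_r$ be a mollifier at scale $r\le1$. By (20), $[D(j_r*v)]\le Cr^{-d-1}\varepsilon^c$ everywhere. The function $j_r*v$ is supported in a fixed ball, so the inequalities of Korn and Poincaré give
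$$\big\|[v]\big\|_{L^p}\le\big\|[v-j_r*v]\big\|_{L^p}+\big\|[j_r*v]\big\|_{L^p}\le Cr+Cr^{-d-1}\varepsilon^c.$$
Choose $r=\varepsilon^{c/(d+2)}$. By (5),
$$\int_U|v|_\infty^p\le C\Big(\int_U[v]^p\Big)^{1/2}\Big(\int_U\|v\|^p\Big)^{1/2}\le C\varepsilon^\alpha$$
for some $\alpha>0$. This completes the proof. ∎
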